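\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\title[Convolution-type functionals without monotonicity]{$\Gamma$-convergence of non-local free discontinuity energies without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\Rm}{\R^m}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathcal{A}(\Omega)}
\newcommand{\Areg}{\mathcal{A}_{\rm reg}(\Omega)}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dx}{\,{\rm d}}
\newcommand{\MS}{{\rm MS}}
\newcommand{\SBV}{{\rm SBV}^p}
\newcommand{\GSBV}{{\rm GSBV}^p}
\newcommand{\Lloc}{L^1_{\rm loc}(\Omega)}
\newcommand{\fb}{f_{\rm bulk}}
\newcommand{\fs}{f_{\rm surf}}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\dist}{dist}

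\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study non-local energies of Gobbino type whose integrands satisfy growth conditions and nothing else. We prove $\Gamma$-compactness and integral representation at every function outside ${\rm GSBV}^p\setminus{\rm SBV}^p$, and we show that both statements can fail on this set in every dimension $d\ge2$. They hold at every function if the integrands are monotone up to a constant, or if the two bounds have the same growth, bounded or linear, in the jump. We also give necessary and sufficient conditions for $\Gamma$-convergence. The results extend those of Brusca, Donati, Scalabrino, Trifone, and Voglino for monotone integrands. They cover every $p>1$, as well as degenerate, singular, and fractional kernels.
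\end{abstract}

\maketitle

\section{Introduction}

Free discontinuity energies, such as the Mumford-Shah functional
\begin{equation}\label{MSintro}
\int_\Omega|\nabla u|^2\dx x+\Hd(J_u),
\end{equation}
are often studied through approximations in which the unknown jump set $J_u$ does not appear. Classical examples are the elliptic energies of Ambrosio and Tortorelli \cite{AT} and the non-local energies of Braides and Dal Maso \cite{BDM}, for which Cortesani \cite{Co} developed a compactness theory. Gobbino \cite{Go}, answering a conjecture of De Giorgi, obtained \eqref{MSintro} as the $\Gamma$-limit of double integrals of finite differences; see \cite{Ch,GM} for variants.

Building on the Sobolev theory of \cite{AABPT}, Brusca, Donati, Scalabrino, Trifone, and Voglino \cite{BDSTV} recently considered the whole class of functionals
\begin{equation}\label{old functionals}
\frac1{\e^d}\int_U\int_U f_\e\Big(x,\frac{y-x}{\e},\frac{u(y)-u(x)}{\e}\Big)\dx x\dx y,
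\end{equation}
where, with $p=2$,
\begin{equation}\label{old growth}
\rho_1(\xi)\min\{|z|^p,\tfrac1\e\}\le f_\e(x,\xi,z)\le\rho_2(\xi)\min\{|z|^p,\tfrac1\e\}+\psi_\e(\xi)|z|+\eta_\e(\xi).
\end{equation}
They proved that a subsequence $\Gamma$-converges in $L^1_{\rm loc}$, on all Lipschitz sets $U$, to a functional of the form
\begin{equation}\label{limit intro}
\int_U\fb(x,\nabla u)\dx x+\int_{J_u\cap U}\fs(x,[u],\nu_u)\dx\Hd ,
\end{equation}
under the structural assumption
\begin{equation}\label{mono}
f_\e(x,\xi,z_1)\le f_\e(x,\xi,z_2)\qquad\text{whenever }|z_1|\le|z_2|.
\end{equation}

Condition \eqref{mono} makes the energy decrease under truncation, so that one can work with bounded sequences. It also forces $f_\e$ to depend on $z$ only through $|z|$. It thus excludes any anisotropy in the target, any difference between tension and compression, and multi-well interactions. Assumptions with the same purpose are made in the discrete theory \cite{BBC} and in the local theory \cite{CDSZ}. They bridge the gap between a lower bound that does not see the size of the jump and an upper bound that is linear in it. For local energies with bounded surface density, where there is no such gap, truncations are avoided in \cite{FPS}.

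In this paper we determine what remains true when \eqref{mono} is removed. The answer, for every $p>1$, is the following.
\begin{itemize}
\item Growth conditions alone imply that the limit is a measure in the set variable, for every $u\in L^1_{\rm loc}$. They also imply $\Gamma$-compactness and the representation \eqref{limit intro} at every $u$ outside $\GSBV\setminus\SBV$. This includes all bounded functions and all functions of bounded variation (Theorem \ref{thm:main}).
\item The exceptional set cannot be removed. If $d\ge2$, both compactness and representation can fail at a piecewise constant function in $L^1$, even for integrands that are Lipschitz in $z$ and satisfy all the other assumptions of \cite{BDSTV} (Theorem \ref{thm:counter}).
\item There is no exceptional set if \eqref{mono} holds up to a multiplicative constant. There is none either, with no monotonicity at all, if $\psi_\e=0$ or if the lower bound also contains a linear term (Theorem \ref{thm:GSBV}).
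\end{itemize}
Under growth conditions alone we also characterise $\Gamma$-convergence on $\SBV$ through minimum problems on small cubes (Theorem \ref{thm:minima}).

The assumptions on the kernels are weakened as well. In \eqref{old growth} we only need that $\rho_1$ is not almost everywhere zero, and $\rho_2$ and $\psi_\e$ need not be integrable at the origin. The tightness of $\psi_\e$ required in \cite{BDSTV} is replaced by the concentration condition of \cite{BBM,Da,Po}. For $d\ge2$ the interactions need not have a characteristic length. For instance, we cover all energies comparable with
\begin{equation}\label{fractional}
(1-s)\int_U\int_U\min\Big\{\frac{|u(y)-u(x)|^p}{|y-x|^{p-1}},1\Big\}\frac{\dx x\dx y}{|y-x|^{d+s}},\qquad s\to1^-,
\end{equation}
a type of kernel left aside in \cite{BDSTV}. General radial mollifiers were recently treated by Alicandro, Fusco, and Leone \cite{AFL} for functions with finitely many values, where there is no bulk term and no need to truncate.

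We follow the scheme of \cite{BDSTV}: localisation, integral representation via \cite{BFLM}, and convergence of minima. The main new tool is the fundamental estimate of Section \ref{sec:compactness}. There we truncate the two sequences only inside a thin layer, after replacing them by the piecewise smooth functions built in Section \ref{sec:reduction}. The layer is attached to the original sequences by two sharp cuts, whose position is chosen by averaging, as is done for partitions in \cite{AB}. Two points at distance $|h|$ are separated by a cut with probability of order $|h|$. This cancels the singular factor in the energy, and convergence in $L^1$ then suffices to make the cuts cheap. Section \ref{sec:representation} contains the integral representation, Section \ref{sec:minima} the convergence of minima, and Section \ref{sec:counter} the counterexample.

\section{Notation and preliminary results}

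\noindent{\bf Notation.} We fix $d,m\ge1$, $p\in(1,+\infty)$, and a bounded Lipschitz open set $\Omega\subset\Rd$. Its open subsets form the class $\A$, and the Lipschitz ones the class $\Areg$. Functions take values in $\Rm$, which we omit from the notation. We write $|E|=\Ld(E)$ and
\[
E(h):=\{x\in E:x+h\in E\},\qquad \Delta_hu(x):=u(x+h)-u(x).
\]
The projection of $\Rm$ onto $\{|z|\le M\}$ is denoted by $T_M$. For $\nu\in\Sd$ we fix an open unit cube $Q^\nu=Q^{-\nu}$, centred at $0$, with two faces orthogonal to $\nu$; we take $Q^{e_d}=(-\frac12,\frac12)^d$. We set $Q^\nu(x,r):=x+rQ^\nu$ and $Q(x,r):=Q^{e_d}(x,r)$. The function $u_{x,\zeta,\nu}$ equals $\zeta$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere. Matrices $L\in\R^{m\times d}$ are identified with linear maps. The constants $c,C>0$ may change from line to line.

\smallskip
\noindent{\bf Functions of (generalised) bounded variation.} We refer to \cite{AFP}. The space $\SBV(U)$ consists of the functions $u\in{\rm SBV}(U)$ for which the measure
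\[
\MS(u,B):=\int_B|\nabla u|^p\dx x+\Hd(J_u\cap B)
\]
is finite on $U$. For these functions we also set
\[
H(u,B):=|B|+\MS(u,B)+|Du|(B).
\]
If $|u|\le M$, then
\begin{equation}\label{HMS}
H(u,B)\le C(1+M)\big(|B|+\MS(u,B)\big).
\end{equation}
A measurable function $u$ belongs to $\GSBV(U)$ if $T_Mu\in\SBV(U)$ for all $M$ and $\sup_M\MS(T_Mu,U)<+\infty$. The supremum is then $\MS(u,U)$; for all other functions we set $\MS(u,U):=+\infty$. The space $\GSBV(U)$ is a vector space \cite[Section 2]{DFT}. Its elements that are bounded, or in ${\rm BV}(U)$, lie in $\SBV(U)$. If $u\in\GSBV(U)$, then $\Hd$-a.e.\ point of $U$ is either a point where $u$ has a finite approximate limit or a jump point with finite traces $u^\pm$ (see \cite{DFT,DT}).

We use Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} in the following form: if $u_n\in\SBV(U)$ are equibounded and converge in measure to $u$, then $\MS(u,U)\le\liminf_n\MS(u_n,U)$.

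\smallskip
\noindent{\bf $\Gamma$-convergence.} All $\Gamma$-limits are taken in $\Lloc$. Given functionals $F_n(u,U)$, we let $F'(\cdot,U)$ and $F''(\cdot,U)$ be their lower and upper $\Gamma$-limits. The $\Gamma$-limit exists at $(u,U)$ if $F'(u,U)=F''(u,U)$. We set $F'_-(u,U):=\sup\{F'(u,V):V\cc U,\ V\text{ open}\}$, and likewise for $F''_-$.

\smallskip
\noindent{\bf Reference integrands.} For $t>0$ and for a vector or scalar $z$ let
\[
\gamma_t(z):=\min\Big\{\frac{|z|^p}{t^p},\frac1t\Big\},\qquad\beta_t(z):=1+\frac{|z|}t+\gamma_t(z).
\]
Both are non-decreasing in $|z|$, and $\gamma_s$ is comparable with $\gamma_t$ when $s$ is comparable with $t$. We often use that $\gamma_t(z_1+z_2)\le2^{p-1}(\gamma_t(z_1)+\gamma_t(z_2))$, and the same for $\beta_t$.

\begin{Lemma}\label{lem:increments}
Let $u\in\SBV(O)$, with $O$ bounded and open, let $h\neq0$, and let $E$ be a measurable set such that $[x,x+h]\subset O$ for all $x\in E$. Then
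\[
\int_E\gamma_{|h|}(\Delta_hu)\dx x\le\MS(u,O),\qquad\int_E\beta_{|h|}(\Delta_hu)\dx x\le H(u,O).
\]
\end{Lemma}
\begin{proof}
The points $x\in E$ for which $[x,x+h]$ meets $J_u$ form a set of measure at most $|h|\Hd(J_u\cap O)$. For almost every other $x\in E$, slicing gives $|\Delta_hu(x)|^p\le|h|^p\int_0^1|\nabla u(x+sh)|^p\dx s$. This proves the first inequality. The second follows by adding $\int_E|\Delta_hu|\dx x\le|h||Du|(O)$.
\end{proof}

\section{Setting of the problem and main results}\label{sec:setting}

\noindent{\bf Setting of the problem.} Let $a_n,b_n,c_n$ be non-negative kernels on $\Rd$ whose sum $k_n$ satisfies
\begin{equation}\label{kernels}
\Lambda:=\sup_n\|k_n\|_{L^1(\Rd)}<+\infty,\qquad\lim_{n\to+\infty}\int_{\Rd\setminus B_r}k_n\dx h=0\quad\text{for all }r>0.
\end{equation}
We assume that one of the following holds:
\begin{itemize}
\item[(K1)] $a_n=\e_n^{-d}a(\cdot/\e_n)$ and $b_n=\e_n^{-d}b(\cdot/\e_n)$, where $\e_n\to0^+$, $a,b\in L^1(\Rd)$, and $\|a\|_{L^1}>0$;
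\item[(K2)] $d\ge2$, the kernels $a_n$ are radial, $\inf_n\|a_n\|_{L^1}>0$, and $b_n\le Ca_n$.
\end{itemize}
Let $W_n\colon\Omega\times\Rd\times\Rm\to[0,+\infty)$ be Borel functions such that, for a.e.\ $(x,h)$ and all $z$,
\begin{equation}\label{growth}
a_n(h)\gamma_{|h|}(z)\le W_n(x,h,z)\le b_n(h)\gamma_{|h|}(z)+c_n(h)\Big(1+\frac{|z|}{|h|}\Big).
\end{equation}
These are our only standing assumptions, and they pass to subsequences. For $u\in\Lloc$ and $U\in\A$ we define
\begin{equation}\label{Fn}
F_n(u,U):=\int_{\Rd}\int_{U(h)}W_n(x,h,\Delta_hu(x))\dx x\dx h.
\end{equation}

\begin{Remark}\label{rem:old}
The functionals \eqref{old functionals} correspond to $W_n(x,h,z)=\e_n^{-d}f_{\e_n}(x,h/\e_n,z/\e_n)$. Condition \eqref{old growth} gives \eqref{growth} with kernels of the form (K1), where
\[
a=\min\{|\xi|,|\xi|^p\}\rho_1,\quad b=\max\{|\xi|,|\xi|^p\}\rho_2,\quad c_n(\e_n\xi)=\e_n^{-d}\big(|\xi|\psi_{\e_n}(\xi)+\eta_{\e_n}(\xi)\big).
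\]
So we only ask that $\rho_1$ is not a.e.\ zero, that $(|\xi|+|\xi|^p)\rho_i\in L^1(\Rd)$, and that $|\xi|\psi_\e+\eta_\e$ is bounded in $L^1(\Rd)$, with vanishing mass outside $B_{r/\e}$ for each $r>0$. All this follows from the assumptions of \cite{BDSTV}. The energies \eqref{fractional} fall under (K2), with $a_n(h)=(1-s_n)|h|^{1-d-s_n}$ for $|h|<\operatorname{diam}\Omega$ and $a_n(h)=0$ otherwise.
\end{Remark}

Given a functional $F$, a cube $Q$, and $K>0$, we set
\[
\m_K^F(w,Q):=\inf\{F(v,Q):v\in\SBV(Q),\ v=w\text{ near }\partial Q,\ \|v-w\|_{L^\infty(Q)}\le K\}
\]
and
\begin{equation}\label{densities}
\begin{aligned}
\fb(x,L)&:=\inf_{K>0}\limsup_{r\to0^+}\frac{\m^F_K(L,Q(x,r))}{r^d},\\
\fs(x,\zeta,\nu)&:=\inf_{K>0}\limsup_{r\to0^+}\frac{\m^F_K(u_{x,\zeta,\nu},Q^\nu(x,r))}{r^{d-1}}.
\end{aligned}
\end{equation}
We let $I(u,U)$ be given by \eqref{limit intro} if $u\in\GSBV(U)$, and set $I(u,U):=+\infty$ otherwise.

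\begin{Theorem}\label{thm:main}
Let $F_n$ be as in \eqref{Fn}. There is a subsequence, not relabelled, along which $F'_-=F''_-=:F$ and the following properties hold.
\begin{itemize}
\item[(a)] For every $u\in\Lloc$, $F(u,\cdot)$ is the restriction to $\A$ of a Borel measure.
\item[(b)] If $U\in\Areg$ and $u\in\Lloc$ is not in $\GSBV(U)\setminus\SBV(U)$, then
\begin{equation}\label{conclusion}
\Gamma\text{-}\lim_{n\to+\infty}F_n(u,U)=F(u,U)=I(u,U).
\end{equation}
In particular, \eqref{conclusion} holds for all $u\in{\rm BV}(U)\cup L^\infty(U)$, and for all $u$ if $d=1$.
\item[(c)] For all $x$, $L$, $\nu$, and $\zeta\ne0$,
\[
c|L|^p\le\fb(x,L)\le C(1+|L|^p),\qquad c\le\fs(x,\zeta,\nu)\le C(1+|\zeta|).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:GSBV}
Assume in addition one of the following conditions, for all $n$ and a.e.\ $(x,h)$:
\begin{itemize}
\item[(S1)] $W_n(x,h,z_1)\le C\big(W_n(x,h,z_2)+c_n(h)\big)$ whenever $|z_1|\le|z_2|$;
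\item[(S2)] $W_n(x,h,z)\le b_n(h)\gamma_{|h|}(z)+c_n(h)$ for all $z$;
\item[(S3)] $W_n(x,h,z)\ge c\,a_n(h)|z|/|h|$ for all $z$.
\end{itemize}
Then, along the subsequence of Theorem \ref{thm:main}, \eqref{conclusion} holds for all $u\in\Lloc$ and $U\in\Areg$.
\end{Theorem}

Some additional assumption is necessary in Theorem \ref{thm:GSBV}.

\begin{Theorem}\label{thm:counter}
Let $d\ge2$, $m=1$, and $\Omega=(-2,2)^d$. There exist $u_0\in\GSBV(\Omega)\cap L^1(\Omega)$ and functionals $F_n$ of the form \eqref{old functionals}, whose integrands are Lipschitz in $z$ and satisfy \eqref{old growth} with $\rho_1=\rho_2=\psi_\e=\chi_{B_1}$ and $\eta_\e=0$, such that:
\begin{itemize}
\item[(a)] $\Gamma$-$\lim_nF_n(u_0,\Omega)=+\infty$, whereas $I(u_0,\Omega)<+\infty$ for every subsequence as in Theorem \ref{thm:main};
\item[(b)] for every subsequence there is $U\in\Areg$ such that its $\Gamma$-limit does not exist at $(u_0,U)$.
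\end{itemize}
\end{Theorem}

We now turn to minimum problems. For $Q=Q^\nu(x,r)\cc\Omega$ with $r<1$, let $Q^-:=Q^\nu(x,r-r^2)$ and
\[
\m^n_{K,s}(w,Q):=\inf\Big\{F_n(u,Q)+s\int_Q(|u-w|-K)^+\dx y:\ u\in L^1(Q),\ u=w\text{ in }Q\setminus Q^-\Big\}.
\]
We set
\[
\m'_K:=\sup_{s>0}\liminf_{n\to+\infty}\m^n_{K,s},\qquad\m''_K:=\sup_{s>0}\limsup_{n\to+\infty}\m^n_{K,s}.
\]
Replacing $\m^F_K$ in \eqref{densities} by $\m'_K$ defines $\fb'$ and $\fs'$, and replacing it by $\m''_K$ defines $\fb''$ and $\fs''$.

\begin{Theorem}\label{thm:minima}
Let $F_n$ be as in \eqref{Fn}. The following are equivalent:
\begin{itemize}
\item[(i)] the $\Gamma$-limit of the whole sequence exists at $(u,U)$ whenever $U\in\Areg$ and $u\in\Lloc\cap\SBV(U)$;
\item[(ii)] $\fb'(x,\cdot)=\fb''(x,\cdot)$ for $\Ld$-a.e.\ $x$, and $\fs'(x,\cdot,\cdot)=\fs''(x,\cdot,\cdot)$ for $\Hd$-a.e.\ $x$.
\end{itemize}
In this case the equalities in (ii) hold for all $x$, and the common values are the densities \eqref{densities} of the limit. If moreover one of (S1)--(S3) holds, then the whole sequence satisfies \eqref{conclusion} for all $u\in\Lloc$ and $U\in\Areg$.
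\end{Theorem}

\begin{Remark}
Under \eqref{mono}, projecting onto a ball that contains $w(Q)$ does not increase the energy. Hence, for large $K$, the constraint in $\m^F_K$ and the penalty in $\m^n_{K,s}$ can be dropped, and \eqref{densities} reduces to the formulas of \cite{BDSTV}. Moreover, \eqref{qm} below holds with $C=1$. Thus Theorem \ref{thm:GSBV} contains the compactness and representation result \cite[Theorem 3.3]{BDSTV}. In general the penalty is needed; see Remark \ref{rem:penalty}.

We do not recover the further assertion in \cite[Theorem 3.3]{BDSTV} that $\fb$ depends on $L$ only through $|L|$, which does not hold for $d\ge2$. Indeed, take $m=1$ and $f_\e=\chi_E(\xi)\min\{|z|^2,1/\e\}$, with $E$ an ellipsoid centred at $0$. Gobbino's theorem and a linear change of variables give $\fb(x,L)=\int_E|L\xi|^2\dx\xi$.
\end{Remark}

Theorem \ref{thm:main} follows from Propositions \ref{prop:compactness} and \ref{prop:SBV}. Theorems \ref{thm:GSBV}, \ref{thm:minima}, and \ref{thm:counter} are proved in Sections \ref{sec:representation}, \ref{sec:minima}, and \ref{sec:counter}, respectively.

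\section{Reduction to piecewise smooth functions}\label{sec:reduction}

In this section we approximate sequences with bounded energy by sequences with bounded Mumford-Shah energy. The interpolation in Step 2 is of a kind familiar from finite-difference schemes \cite{Ch}. Estimate \eqref{cut cost} will control the cost of a cut between a function and its approximation.

\begin{Lemma}\label{lem:reg}
For every $\delta>0$ there is $C_\delta>0$ with the following property. Let $V\cc U$ be open subsets of $\Omega$, and let $\limsup_nF_n(u_n,U)<+\infty$. Then, for large $n$, there are $\tilde u_n\in\SBV(V)$ such that $u_n-\tilde u_n\to0$ in measure on $V$ and
\begin{gather}
\MS(\tilde u_n,V)\le C_\delta F_n(u_n,U),\label{MS bound}\\
\limsup_{n\to+\infty}\int_{\Rd}b_n(h)\int_V|h|\gamma_{|h|}(u_n-\tilde u_n)\dx x\dx h\le C\delta,\label{cut cost}
\end{gather}
where $C$ depends only on $\Omega$ and on the kernels.
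\end{Lemma}
\begin{proof}
We may assume $\delta<\inf_n\|a_n\|_{L^1}$. Fix an open set $V'$ with $V\cc V'\cc U$.

\emph{Step 1: choice of a scale.} We claim that there are $t_n\to0^+$ such that, for large $n$,
\begin{equation}\label{Gn}
G_n:=t_n^{-d}\int_{B_{t_n}}\int_{V'}\gamma_{t_n}(\Delta_hu_n)\dx x\dx h\le C_\delta F_n(u_n,U),
\end{equation}
and such that
\begin{equation}\label{small scales}
\lim_{\lambda\to0^+}\limsup_{n\to+\infty}\int_{B_{\lambda t_n}}b_n\dx h\le C\delta.
\end{equation}
We first find a finite measure $\theta$ with compact support and numbers $s_n\to0^+$ such that
\begin{equation}\label{theta}
\int\int_{U(s_n\xi)}\gamma_{s_n}(\Delta_{s_n\xi}u_n)\dx x\dx\theta(\xi)\le C_\delta F_n(u_n,U).
\end{equation}
Under (K1), take $s_n=\e_n$. Let $\theta$ be the Lebesgue measure on a compact set $E\subset\Rd\setminus\{0\}$ with $|E|>0$ and $\inf_Ea>0$. Under (K2), let $\theta$ be the uniform probability on $\Sd$, and choose $R_n$ with $\int_{B_{R_n}}a_n\dx h=\delta$. Then $R_n\to0$ by \eqref{kernels}. Writing the lower bound in \eqref{growth} in polar coordinates, we find $s_n\in(0,R_n)$ satisfying \eqref{theta} with $C_\delta=1/\delta$.

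The image of $\theta\otimes\theta$ under $(\xi,\xi')\mapsto\xi-\xi'$ has a density bounded away from zero on some ball $B_{r_0}$, with $r_0\le1$. Indeed, in the first case the density is the continuous function $\chi_E*\chi_{-E}$, and in the second it is a multiple of $|\xi|^{-1}(4-|\xi|^2)^{(d-3)/2}$ on $B_2$. For $h=s_n(\xi-\xi')$ we have
\[
\Delta_hu_n(x)=\Delta_{s_n\xi}u_n(x)-\Delta_{s_n\xi'}u_n(x+h).
\]
Applying $\gamma_{s_n}$, integrating, and using \eqref{theta}, we obtain \eqref{Gn} with $t_n:=r_0s_n$. Property \eqref{small scales} follows from $b\in L^1(\Rd)$ in the first case, and from $t_n\le R_n$ and $b_n\le Ca_n$ in the second.

\emph{Step 2: interpolation.} Write $t=t_n$ and $\ell=t/(2\sqrt d)$. Consider the cells $P$ of the grid $\ell\mathbb Z^d$ that meet $V$. For each vertex $i$ of such a cell let $Q_i:=Q(i,\ell)$, which lies in $V'$ for large $n$. Choose $z_i\in\Rm$ with
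\[
\int_{Q_i}\gamma_t(u_n-z_i)\dx x\le\ell^{-d}\int_{Q_i}\int_{Q_i}\gamma_t(u_n(x)-u_n(y))\dx x\dx y.
\]
Let $g_P$ be the maximum of $\gamma_t(z_i-z_j)$ over the vertices $i,j$ of $P$. For such vertices, $Q_i\cup Q_j$ has diameter at most $t$. Passing from $z_i$ to $z_j$ through $u_n(x)$ and $u_n(y)$, and averaging over $(x,y)\in Q_i\times Q_j$, we get
\begin{equation}\label{discrete}
\sum_i\int_{Q_i}\gamma_t(u_n-z_i)\dx x+\ell^d\sum_Pg_P\le CG_n.
\end{equation}
If $g_P<1/t$, let $\tilde u_n$ on $P$ be the multilinear interpolation of the values $z_i$; then $|\nabla\tilde u_n|^p\le Cg_P$ on $P$. If $g_P=1/t$, let $\tilde u_n$ on $P$ be equal to one of the values at its vertices; then $\Hd(\partial P)\le C\ell^dg_P$. Jumps occur only on the boundaries of cells of the second kind, so \eqref{MS bound} follows from \eqref{discrete} and \eqref{Gn}. In both cases $\gamma_t(\tilde u_n-z_i)\le g_P$ on $P$ for every vertex $i$ of $P$. Therefore
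\begin{equation}\label{closeness}
\int_Vt_n\gamma_{t_n}(u_n-\tilde u_n)\dx x\le Ct_nG_n\to0.
\end{equation}

\emph{Step 3: conclusion.} Since $t\gamma_t(z)=\min\{t^{1-p}|z|^p,1\}$, \eqref{closeness} gives the convergence in measure. Let $\lambda\in(0,1)$. The quantity $|h|\gamma_{|h|}(z)$ is always at most $1$, and it is at most $\lambda^{1-p}t_n\gamma_{t_n}(z)$ if $|h|\ge\lambda t_n$. Hence \eqref{cut cost} follows from \eqref{small scales} and \eqref{closeness}.
\end{proof}

\begin{Corollary}\label{cor:lower}
There is $\alpha>0$ such that $F'(u,U)\ge\alpha\MS(u,U)$ for all $u\in\Lloc$ and $U\in\A$.
\end{Corollary}
\begin{proof}
Let $u_n\to u$ with $\liminf_nF_n(u_n,U)<+\infty$, and pass to a subsequence attaining the lower limit. Apply Lemma \ref{lem:reg} with $\delta=1$. Then $T_M\tilde u_n\to T_Mu$ in measure on $V$, and Ambrosio's theorem gives $\MS(T_Mu,V)\le C_1\lim_nF_n(u_n,U)$. Now take the supremum over $V$ and $M$.
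\end{proof}

\section{Compactness}\label{sec:compactness}

We begin with two upper bounds. Since $W_n(x,h,z)\le k_n(h)\beta_{|h|}(z)$, for every $\sigma>0$ we have
\begin{equation}\label{tail}
\int_{\Rd\setminus B_\sigma}\int_{U(h)}W_n(x,h,\Delta_hu)\dx x\dx h\le C_\sigma\big(1+\|u\|_{L^1(U)}\big)\int_{\Rd\setminus B_\sigma}k_n\dx h,
\end{equation}
and the last integral tends to $0$.

\begin{Lemma}\label{lem:upper}
Let $B\subset U$ be open subsets of $\Omega$, and let $u\in\SBV(U)$. If $B\cc U$ or $U\in\Areg$, then $\limsup_nF_n(u,B)\le\Lambda H(u,\overline B\cap U)$.
\end{Lemma}
\begin{proof}
If $B\cc U$, use \eqref{tail} and Lemma \ref{lem:increments} with $O=B+B_\sigma$, and let $\sigma\to0^+$. If $U\in\Areg$, first extend $u|_U$ to an $\SBV$ function on a neighbourhood of $\overline U$, with $H(u,\partial U)=0$. To do so, reflect $u$ in finitely many bi-Lipschitz charts and, outside $U$, select one reflection on each piece of a fine polyhedral partition. Then argue as before.
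\end{proof}

The next result is the fundamental estimate. The limit $u$ is an arbitrary function in $\Lloc$.

\begin{Proposition}\label{prop:fundamental}
Let $A'\cc A''\cc A$ and $B'\subset B$ be open subsets of $\Omega$, with $Z:=B'\cap A''\cc B$. Let $u_n,v_n\to u$ in $\Lloc$, with $v_n$ bounded in $L^1(B')$ and $\limsup_n(F_n(u_n,A)+F_n(v_n,B))<+\infty$. Then there are $w_n\to u$ in $\Lloc$ such that $w_n=v_n$ outside $A''$ and
\[
F_n(w_n,A'\cup B')\le F_n(u_n,A)+F_n(v_n,B)+o(1).
\]
\end{Proposition}
\begin{proof}
We may assume $A'\ne\emptyset$. Set $D:=A'\cup B'$, $\tau:=\dist(\cdot,A')$, and $R:=\frac13\dist(A',\Rd\setminus A'')$. Fix an open set $V$ with $Z\cc V\cc A\cap B$. Fix also $\delta,M>0$ and $0<\sigma<\min\{R/2,\dist(Z,\Rd\setminus V)\}$. Constants without subscripts will not depend on $\delta$, $M$, or $\sigma$.

Let $\tilde u_n,\tilde v_n$ be given on $V$ by Lemma \ref{lem:reg}, and set
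\[
\hat u_n:=T_M\tilde u_n,\qquad\hat v_n:=T_M\tilde v_n,\qquad\omega_n:=|u_n-\hat u_n|+|v_n-\hat v_n|.
\]
Then $\hat u_n,\hat v_n\to T_Mu$ in $L^p(V)$. By \eqref{HMS} and \eqref{MS bound}, $H(\hat u_n,V)+H(\hat v_n,V)\le C_{\delta,M}$ for large $n$.

For $t\in(R,2R)$ let $\varphi^t:=\min\{(\tau-t)^+/\sigma,1\}$ and $z_n^t:=(1-\varphi^t)\hat u_n+\varphi^t\hat v_n$. Define
\[
w_n^t:=\begin{cases}u_n&\text{on }\{\tau\le t\},\\ z_n^t&\text{on }S^t:=Z\cap\{t<\tau<t+\sigma\},\\ v_n&\text{elsewhere in }\Omega.\end{cases}
\]
These functions equal $v_n$ outside $A''$, are bounded in $L^1(D)$, and satisfy
\begin{equation}\label{L1 error}
\limsup_{n\to+\infty}\,\sup_t\|w^t_n-u\|_{L^1(A'')}\le2\int_V(|u|-M)^+\dx x.
\end{equation}

Call a pair $(x,x+h)\in D\times D$ \emph{mixed} unless $\tau\le t$ at both points or $\tau\ge t+\sigma$ at both points. The pairs that are not mixed contribute at most $F_n(u_n,A)+F_n(v_n,B)$ to $F_n(w^t_n,D)$. By \eqref{tail}, the pairs with $|h|\ge\sigma$ contribute $o(1)$, uniformly in $t$. Let $X_n(t)$ be the contribution of the mixed pairs with $|h|<\sigma$.

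At both points of such a pair we have $t-\sigma<\tau<t+2\sigma$, so both points lie in $Z$. Moreover,
\[
|\Delta_hz^t_n(x)|\le q_n(x,h):=|\Delta_h\hat u_n(x)|+|\Delta_h\hat v_n(x)|+\frac{|h|}\sigma|\hat u_n(x)-\hat v_n(x)|.
\]
Let $\chi^t(x,h)$ be $1$ if $t$ or $t+\sigma$ lies in the closed interval with endpoints $\tau(x)$ and $\tau(x+h)$, and $0$ otherwise. If $\chi^t(x,h)=0$, both points of the mixed pair lie in $S^t$. Since $|w^t_n-z^t_n|\le\omega_n$ on $Z$, we obtain
\[
|\Delta_hw^t_n(x)|\le q_n(x,h)+\chi^t(x,h)\big(\omega_n(x)+\omega_n(x+h)\big).
\]
As $\tau$ is $1$-Lipschitz, a given pair with $|h|<\sigma$ is mixed only for $t$ in an interval of length at most $2\sigma$, and $\int\chi^t(x,h)\dx t\le2|h|$. Thus \eqref{growth} and Fubini's theorem give
\begin{equation}\label{average}
\begin{aligned}
\int_R^{2R}X_n(t)\dx t&\le C\sigma\int_{B_\sigma}k_n(h)\int_{Z(h)}\beta_{|h|}(q_n)\dx x\dx h\\
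&\quad+C\int_{\Rd}\int_V\big(b_n(h)|h|\gamma_{|h|}(\omega_n)+c_n(h)\omega_n\big)\dx x\dx h.
\end{aligned}
\end{equation}
By Lemma \ref{lem:increments}, the inner integral in the first line is at most
\[
C\Big(H(\hat u_n,V)+H(\hat v_n,V)+\sigma^{-p}\int_V|\hat u_n-\hat v_n|^p\dx x\Big)\le C_{\delta,M}+o(1).
\]
For the second line, note that $\omega_n\to2(|u|-M)^+$ in $L^1(V)$. On $\{|u_n|\le M\}$ we have $|u_n-\hat u_n|\le|u_n-\tilde u_n|$, so \eqref{cut cost} applies. On $\{|u_n|>M\}$ we use $|h|\gamma_{|h|}\le1$. We treat $v_n$ in the same way. It follows from \eqref{average} that there are $t_n\in(R,2R)$ with
\begin{equation}\label{energy error}
\limsup_{n\to+\infty}X_n(t_n)\le C_{\delta,M}\,\sigma+C\Big(\delta+|V\cap\{|u|\ge M\}|+\int_V(|u|-M)^+\dx x\Big).
\end{equation}
The right-hand sides of \eqref{L1 error} and \eqref{energy error} become arbitrarily small if we first choose $\delta$ small and $M$ large, and then $\sigma$ small. A diagonal argument concludes the proof.
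\end{proof}

\begin{Proposition}\label{prop:compactness}
Along a subsequence we have $F'_-=F''_-=:F$, and:
\begin{itemize}
\item[(a)] $F(\cdot,U)$ is lower semicontinuous, depends only on $u|_U$, and is invariant under the addition of constants;
\item[(b)] $F(u,\cdot)$ is the restriction of a Borel measure, which we denote in the same way;
\item[(c)] $F(u,U)\ge\alpha\MS(u,U)$, and $F(u,B)\le\Lambda H(u,B)$ if $u\in\SBV(U)$ and $B\subset U$ is a Borel set;
\item[(d)] if $U\in\Areg$, $v\in\Lloc\cap\SBV(U)$, $A''\cc U$ is open, and $\eta>0$, there are $w_n\to v$, equal to $v$ outside $A''$, such that
\[
\limsup_{n\to+\infty}F_n(w_n,U)\le F(v,U)+\Lambda H(v,U\setminus A'')+\eta;
\]
\item[(e)] $F'(u,U)=F''(u,U)=F(u,U)$ if $U\in\Areg$ and $u\notin\GSBV(U)\setminus\SBV(U)$.
\end{itemize}
\end{Proposition}
\begin{proof}
The space $\Lloc$ has a countable base and $F_n(u,\cdot)$ is increasing, so the subsequence exists by \cite[Theorem 16.9]{DM}. The properties in (a) hold for $F'$ and pass to $F$.

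The set function $F(u,\cdot)$ is increasing and inner regular. It is superadditive on disjoint sets because each $F_n(u,\cdot)$ is. Given $V\cc U_1\cup U_2$, choose open sets $A'\cc A''\cc A\cc U_1$ and $B'\cc B\cc U_2$ with $V\subset A'\cup B'$. Proposition \ref{prop:fundamental}, applied to optimal sequences on $A$ and $B$, gives
\[
F''(u,V)\le F''(u,A)+F''(u,B)\le F(u,U_1)+F(u,U_2).
\]
So $F(u,\cdot)$ is subadditive, and (b) follows from the De Giorgi-Letta criterion \cite[Chapter 14]{DM}. Property (c) follows from Corollary \ref{cor:lower}, Lemma \ref{lem:upper}, and the outer regularity of $H(u,\cdot)$.

For (d), choose open sets $A_0\cc A_1\cc A'\cc A''\cc A\cc U$ with $\Lambda H(v,A''\setminus A_0)<\eta$. Apply Proposition \ref{prop:fundamental} with $B=U\setminus\overline{A_0}$, $B'=U\setminus\overline{A_1}$, $v_n=v$, and $u_n$ optimal for $F''(v,A)$. Then use $F''(v,A)\le F(v,U)$, and estimate $F_n(v,B)$ by Lemma \ref{lem:upper}.

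Finally, we always have $F\le F'\le F''$. If $u\in\SBV(U)$, (e) follows from (d) by letting $A''$ increase to $U$. If $u\notin\GSBV(U)$, all three values are $+\infty$ by (c).
\end{proof}

\section{Integral representation}\label{sec:representation}

In this section $F$ is the functional of Proposition \ref{prop:compactness}. We rely on the following result of Bouchitt\'e, Fonseca, Leoni, and Mascarenhas \cite[Theorem 1]{BFLM}.

\begin{Theorem}\label{thm:BFLM}
Let $\mathcal F\colon\SBV(\Omega)\times\A\to[0,+\infty)$ satisfy (a) and (b) of Proposition \ref{prop:compactness}, and assume that
\[
c\Big(\MS(u,U)+\int_{J_u\cap U}|[u]|\dx\Hd\Big)\le\mathcal F(u,U)\le CH(u,U).
\]
Then $\mathcal F$ has the form \eqref{limit intro}. Its densities are given by \eqref{densities}, with $\mathcal F$ in place of $F$ and with no constraint on $\|v-w\|_{L^\infty}$.
\end{Theorem}

As in \cite{BDSTV,CDSZ}, we apply this theorem to a perturbation of $F$. Since competitors cannot be truncated, the densities have to be identified in a different way.

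\begin{Proposition}\label{prop:SBV}
We have $F(u,U)=I(u,U)$ for all $U\in\A$ and $u\in\Lloc\cap\SBV(U)$. The bounds in Theorem \ref{thm:main}(c) hold.
\end{Proposition}
\begin{proof}
For $\delta\in(0,1)$, Theorem \ref{thm:BFLM} applies to $F^\delta(u,U):=F(u,U)+\delta|Du|(U)$. Its densities $f^\delta,g^\delta$ decrease to some functions $f^0,g^0$ as $\delta\to0^+$. By dominated convergence,
\begin{equation}\label{f0g0}
F(u,U)=\int_Uf^0(x,\nabla u)\dx x+\int_{J_u\cap U}g^0(x,[u],\nu_u)\dx\Hd
\end{equation}
for $u\in\SBV(\Omega)$. Applying this to $\chi_Vu$, with $V\cc U$ Lipschitz, we extend \eqref{f0g0} to $u\in\SBV(U)$.

Let $v$ be a competitor for $\m^F_K(w,Q)$, with $w=L$ or $w=u_{x,\zeta,\nu}$. Its jumps are bounded by $2K$, respectively by $2K+|\zeta|$. By Proposition \ref{prop:compactness}(c),
\[
F^\delta(v,Q)\le(1+C_{K,\zeta}\,\delta)F(v,Q)+\delta|Q|.
\]
Letting $r\to0^+$, then $\delta\to0^+$, and then minimising over $K$, we obtain $f^0\le\fb$ and $g^0\le\fs$. We now prove the opposite inequalities almost everywhere.

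\emph{Step 1: the bulk density.} Let $s:=|L-L'|\in(0,1]$. A competitor with datum $L(\cdot-x)$ on $Q(x,r)$ extends to a competitor with datum $L'(\cdot-x)$ on $Q(x,(1+s)r)$. Indeed, on the added shell we take $L'(y-x)+\varphi(y)(L-L')(y-x)$, where $\varphi$ is a cut-off function between the two cubes with $|\nabla\varphi|\le C/(sr)$. The energy grows by at most $C(1+|L|^p)sr^d$, and the uniform distance from the datum by at most $Cr$. Hence
\[
f(x,L')\le f(x,L)+C(1+|L|^p)|L-L'|
\]
for $f=\fb$ and for $f=f^\delta$, and so also for $f=f^0$. Thus $\fb$ and $f^0$ are continuous in $L$. For each $L$ we have $\m^F_K(L,Q)\le F(L,Q)=\int_Qf^0(y,L)\dx y$, so $\fb(x,L)\le f^0(x,L)$ for a.e.\ $x$. Using a countable dense set of matrices, we conclude that $\fb(x,\cdot)=f^0(x,\cdot)$ for a.e.\ $x$.

\emph{Step 2: a decay estimate at jump points.} Let $u\in\SBV(\Omega)\cap L^\infty(\Omega)$. For $x\in J_u$ write $\zeta=[u](x)$, $\nu=\nu_u(x)$, $Q_r=Q^\nu(x,r)$, and $w=u^-(x)+u_{x,\zeta,\nu}$. Since $J_u$ is rectifiable, for $\Hd$-a.e.\ $x\in J_u$ the measures $r^{1-d}F(u,x+r\,\cdot)$ and $r^{1-d}H(u,x+r\,\cdot)$ converge locally weakly$^*$ to multiples of $\Hd$ on $\nu^\perp$. The factors are $g^0(x,\zeta,\nu)$ and $1+|\zeta|$. We fix such a point and claim that
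\begin{equation}\label{decay}
|Q_r\cap\{|u-w|>\lambda r^{1-1/p}\}|=o(r^d)\qquad\text{for every }\lambda>0.
\end{equation}
Let $\eta\in(0,1/8)$ and $P_r:=\{y\in Q_r:(y-x)\cdot\nu>\eta r\}$. Then $\MS(u,P_r)=o(r^{d-1})$. Since $P_r$ is convex, Lemma \ref{lem:increments} gives
\[
\int_{P_r}\int_{P_r}\gamma_r(u(y)-u(y'))\dx y\dx y'\le Cr^d\MS(u,P_r).
\]
So there are $z_r\in\Rm$ such that
\[
\int_{P_r}\min\{r^{1-p}|u-z_r|^p,1\}\dx y=o(r^d).
\]
It follows that $z_r\to u^+(x)$. As $|P_r\cap P_{r/2}|\ge cr^d$, it also follows that $|z_r-z_{r/2}|=o(r^{1-1/p})$. Summing over dyadic scales gives $|z_r-u^+(x)|=o(r^{1-1/p})$. This proves \eqref{decay} with $P_r$ in place of $Q_r$. The other side of the hyperplane is treated in the same way, and the claim follows since $\eta$ is arbitrary.

\emph{Step 3: the surface density.} Fix $\theta\in(0,1/4)$ and set $\kappa:=\theta^2r^{1-1/p}$. By \eqref{decay} and Fubini's theorem there is $s\in((1-2\theta)r,(1-\theta)r)$ such that both traces of $u$ on $\partial Q_s$ agree with $u$ and
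\[
\Hd(\partial Q_s\cap\{|u-w|>\kappa\})=o(r^{d-1}).
\]
Let $\varphi\in C_c^\infty(Q_r;[0,1])$ equal $1$ on $Q_{(1-\theta)r}$, with $|\nabla\varphi|\le C/(\theta r)$. Define
\[
v:=u\quad\text{in }Q_s,\qquad v:=w+\varphi\,T_\kappa(u-w)\quad\text{in }Q_r\setminus Q_s.
\]
Then $v=w$ near $\partial Q_r$ and $|v-w|\le K:=2\|u\|_{L^\infty}$. On $\partial Q_s$ the function $v$ jumps only where $|u-w|>\kappa$. With $\Sigma:=Q_r\setminus Q_{(1-2\theta)r}$, we therefore have
\[
H(v,Q_r\setminus Q_s)\le C\Big(H(u,\Sigma)+H(w,\Sigma)+\frac{r^d\kappa^p}{(\theta r)^p}\Big)+o(r^{d-1})\le C_K\theta r^{d-1}+o(r^{d-1}).
\]
By Proposition \ref{prop:compactness}, $\m^F_K(w,Q_r)\le F(u,Q_r)+\Lambda H(v,Q_r\setminus Q_s)$. Dividing by $r^{d-1}$, and letting $r\to0^+$ and then $\theta\to0^+$, we get $\fs(x,\zeta,\nu)\le g^0(x,\zeta,\nu)$.

Thus $\fs(x,[u],\nu_u)=g^0(x,[u],\nu_u)$ $\Hd$-a.e.\ on $J_u$. This extends to every $u\in\GSBV(U)$ by considering $\chi_VT_Mu$, because the traces of $u$ are finite. In particular the integrands in $I(u,U)$ are measurable, and \eqref{f0g0} gives $F=I$ on $\SBV(U)$.

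\emph{Step 4: the bounds.} The upper bounds follow by taking $v=w$. By slicing, a competitor $v$ satisfies $\MS(v,Q)\ge r^{d-1}\min\{r|Le_i|^p,1\}$ for every $i$ if $w=L$, and $\MS(v,Q)\ge r^{d-1}\min\{r^{1-p}|\zeta|^p,1\}$ if $w=u_{x,\zeta,\nu}$. This gives the lower bounds.
\end{proof}

We now pass to $\GSBV$. It is enough that contractions increase the limit energy by at most a constant factor. To remove this factor, we confine its effect to a neighbourhood of the set where $u$ is large.

\begin{Proposition}\label{prop:GSBV}
Assume that there is $C>0$ such that
\begin{equation}\label{contraction}
F(\Phi\circ u,U)\le C\big(F(u,U)+|U|\big)
\end{equation}
for all $u\in\Lloc$, $U\in\A$, and all $1$-Lipschitz maps $\Phi\colon\Rm\to\Rm$. Then \eqref{conclusion} holds for all $u\in\Lloc$ and $U\in\Areg$.
\end{Proposition}
\begin{proof}
\emph{Step 1: the upper bound.} If $|\zeta_1|\le|\zeta_2|$, some linear $1$-Lipschitz map sends $\zeta_2$ to $\zeta_1$. Composing the competitors in \eqref{densities} with it, we get
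\begin{equation}\label{qm}
\fs(x,\zeta_1,\nu)\le C\fs(x,\zeta_2,\nu).
\end{equation}
Let $U\in\A$ and $u\in\Lloc\cap\GSBV(U)$. At almost every point, the integrands in $I(T_Mu,U)$ equal those in $I(u,U)$ for large $M$. Hence $I(T_Mu,U)\to I(u,U)$. This follows from \eqref{qm} and dominated convergence if $I(u,U)<+\infty$, and from Fatou's lemma otherwise. By lower semicontinuity, Proposition \ref{prop:SBV}, and \eqref{contraction},
\begin{equation}\label{sandwich}
F(u,U)\le I(u,U)\le C\big(F(u,U)+|U|\big).
\end{equation}
When $I(u,U)<+\infty$, the first inequality extends to Borel subsets of $U$ by outer regularity. If $U\in\Areg$, the lower semicontinuity of $F''$ and Proposition \ref{prop:compactness}(e) give in the same way $F''(u,U)\le I(u,U)$.

It remains to prove that $I(u,U)\le F(u,U)$ for $U\in\Areg$. By \eqref{sandwich} we may assume that $\mu(B):=I(u,B\cap U)+|B\cap U|$ is a finite measure.

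\emph{Step 2: enclosing the set where $u$ is large.} For a.e.\ $M>0$ the set $E_M:=U\cap\{|u|>M\}$ has finite perimeter in $\Rd$. Fix such an $M$, and let $E_M^*$ be the set of points where $E_M$ has positive upper density. We use the one-sided approximation of Chen, Torres, and Ziemer \cite{CTZ}, and include the argument.

Let $\vartheta_\sigma$ be standard radial mollifiers and $\tau_\sigma:=\vartheta_\sigma*\chi_{E_M}$. Set $D_\sigma:=E_M\cap\{\tau_\sigma<1/4\}$. By the coarea formula,
\[
\int_{1/8}^{1/4}\Hd(E_M^*\cap\{\tau_\sigma=t\})\dx t\le\int_{D_\sigma}|\nabla\tau_\sigma|\dx x\le\int_{\partial^*E_M}\vartheta_\sigma*\chi_{D_\sigma}\dx\Hd.
\]
At a point $x$ of the reduced boundary $\partial^*E_M$, the sets $(E_M-x)/\sigma$ converge to a half-space. The functions $\tau_\sigma(x+\sigma\,\cdot)$ converge locally uniformly to a function that is at least $1/2$ on this half-space. So the last integrand tends to $0$ pointwise, and the integral tends to $0$ by dominated convergence. We can thus choose regular values $t_\sigma\in(1/8,1/4)$ such that the closed smooth sets $S_\sigma:=\{\tau_\sigma\ge t_\sigma\}$ satisfy
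\begin{equation}\label{one sided}
\Hd(\partial S_\sigma\cap J_u\cap U)=0,\qquad\Hd(\partial S_\sigma\cap E_M^*)\to0\quad\text{as }\sigma\to0^+.
\end{equation}
Moreover, $\chi_{S_\sigma}\to1$ a.e.\ on $E_M$, and $\chi_{S_\sigma}\to0$ at every point outside $E^*_M$.

\emph{Step 3: the lower bound.} For $N>M$ let $\psi:=\chi_U(T_Nu-T_Mu)$. Then $\psi\in\SBV(U)$, $|\psi|\le N$, and $\psi=0$ outside $E_M$. On $U$ we have $u-\psi=\Phi\circ u$, where $\Phi:={\rm id}-T_N+T_M$. This map is radial, with a non-decreasing $1$-Lipschitz profile vanishing at $0$, so it is $1$-Lipschitz.

The functions $w_\sigma:=u-\chi_{S_\sigma}\psi$ belong to $\GSBV(U)$ and converge to $u-\psi$ in $\Lloc$. Up to an $\Hd$-null set, $w_\sigma$ jumps on $U\cap\partial S_\sigma$ only at points of $E^*_M$, and by at most $N$. Using \eqref{qm} and the bounds on the densities, we obtain
\[
I(w_\sigma,U\cap S_\sigma)\le C\mu(S_\sigma)+C(1+N)\Hd(\partial S_\sigma\cap E^*_M),
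\]
with $C$ independent of $\sigma$, $M$, and $N$. By the measure property, locality, and Step 1,
\[
F(w_\sigma,U)\le F(u,U\setminus S_\sigma)+I(w_\sigma,U\cap S_\sigma).
\]
Letting $\sigma\to0^+$ and using \eqref{one sided}, we get $F(u-\psi,U)\le F(u,U)+C\mu(E^*_M)$. Letting $N\to+\infty$, lower semicontinuity and locality give
\[
I(T_Mu,U)=F(T_Mu,U)\le F(u,U)+C\mu(E_M^*).
\]
The approximate limits and traces of $u$ are finite $\Hd$-a.e., so the sets $U\cap E^*_M$ decrease to an $\Hd$-null set. Hence $\mu(E^*_M)\to0$ as $M\to+\infty$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GSBV}]
We check \eqref{contraction}. Under (S1) it holds for each $F_n$, with a uniform constant, and passes to the limit.

Under (S2), the proof of Lemma \ref{lem:upper} gives $F(v,U)\le\Lambda(\MS(v,U)+|U|)$ for $v\in\SBV(U)$. If $F(u,U)<+\infty$, apply this to $v=\Phi\circ T_Mu$, for which $\MS(v,U)\le\MS(u,U)\le F(u,U)/\alpha$. Then let $M\to+\infty$.

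Under (S3) we use the mollification argument of \cite{Po}. Let $u_n\to u$ and $V\cc U$. For small $\sigma$, Jensen's inequality gives
\[
F_n(u_n,U)\ge c\int_{B_\sigma}\frac{a_n(h)}{|h|}\int_V|\Delta_h(\vartheta_\sigma*u_n)|\dx x\dx h.
\]
The functions $\vartheta_\sigma*u_n$ converge in $C^2$ near $\overline V$. Each of (K1) and (K2) implies $\int a_n(h)|Lh|/|h|\dx h\ge c|L|$. By \eqref{kernels}, $\liminf_nF_n(u_n,U)\ge c\int_V|\nabla(\vartheta_\sigma*u)|\dx x$. Hence, if $F(u,U)<+\infty$, then $u\in\SBV(U)$ and $H(u,U)\le C(F(u,U)+|U|)$. Since $F(\Phi\circ u,U)\le\Lambda H(u,U)$, \eqref{contraction} follows.
\end{proof}

\section{Convergence of minima and $\Gamma$-convergence}\label{sec:minima}

We first compare the minimum problems for $F_n$ with those for the limit.

\begin{Lemma}\label{lem:minima}
Assume condition (i) of Theorem \ref{thm:minima}, and let $F$ be the limit. For $w\in\SBV(\Omega)\cap L^\infty(\Omega)$, $K>0$, and $Q=Q^\nu(x,r)\cc\Omega$ with $r<1$, we have
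\[
\m^F_K(w,Q)\le\m'_K(w,Q)\le\m''_K(w,Q)\le\m^F_K(w,Q^-)+2\Lambda H(w,Q\setminus Q^-).
\]
\end{Lemma}
\begin{proof}
For the last inequality fix $s$. Pass to a subsequence that attains $\limsup_n\m^n_{K,s}(w,Q)$ and satisfies Proposition \ref{prop:compactness}. Let $v$ be a competitor for $\m^F_K(w,Q^-)$, extended by $w$. Then $F(v,Q)\le F(v,Q^-)+\Lambda H(w,Q\setminus Q^-)$. Apply Proposition \ref{prop:compactness}(d) with $U=Q$ and $A''=Q^-$. The resulting functions $w_n$ are admissible for $\m^n_{K,s}(w,Q)$, and their penalty is at most $s\|w_n-v\|_{L^1(Q)}$, which tends to $0$. The inequality follows.

For the first inequality, choose $n_j\nearrow+\infty$ and functions $u_j$, equal to $w$ outside $Q^-$, such that
\[
F_{n_j}(u_j,Q)+j\int_Q(|u_j-w|-K)^+\dx y\le\m'_K(w,Q)+\frac1j.
\]
With $M:=K+\|w\|_{L^\infty}$, this gives $u_j-T_Mu_j\to0$ in $L^1(Q)$. Let $\tilde u_j$ be given by Lemma \ref{lem:reg} on $V=Q^-$. Then $T_Mu_j-T_M\tilde u_j\to0$ in $L^1(Q^-)$, and $T_M\tilde u_j$ is bounded in ${\rm BV}(Q^-)$ by \eqref{HMS}. So a subsequence of $u_j$ converges in $L^1(\Omega)$ to some $v$, with $|v-w|\le K$ and $v=w$ outside $Q^-$. We have $F'(v,Q)\le\m'_K(w,Q)<+\infty$, so $v\in\SBV(Q)$ by Corollary \ref{cor:lower}. Hence $\m^F_K(w,Q)\le F(v,Q)\le\m'_K(w,Q)$.
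\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minima}]
Assume (i). The term $H(w,Q\setminus Q^-)$ is $O(r^{d+1})$ if $w=L$, and $O(r^d)$ if $w=u_{x,\zeta,\nu}$. Since $(r-r^2)/r\to1$, Lemma \ref{lem:minima} gives $\fb=\fb'=\fb''$ and $\fs=\fs'=\fs''$ everywhere.

Assume (ii), and take any subsequence as in Theorem \ref{thm:main}. Apply the first part to this subsequence. It shows that the densities of its limit satisfy $\fb'\le\fb\le\fb''$ and $\fs'\le\fs\le\fs''$, where the outer terms refer to the whole sequence. So $I$ does not depend on the subsequence. The Urysohn property of $\Gamma$-convergence \cite[Chapter 8]{DM} holds at each point separately, and gives (i). Combined with Theorem \ref{thm:GSBV}, it gives the last assertion.
\end{proof}

\begin{Remark}\label{rem:penalty}
The penalty cannot be omitted, even under (S2). Let $d=m=1$ and $A>1$, and let $G_n$ have integrand $\e_n^{-1}\chi_{B_{\e_n}}(h)\gamma_{\e_n}(z)$. Define $F_n$ by multiplying this integrand by $A$ where $|z|\le\e_n^{-2}$. If $u_n$ is bounded in $L^1(V)$, Chebyshev's inequality gives $F_n(u_n,V)\ge AG_n(u_n,V)-O(\e_n)$. Hence $\fs\ge cA$ for $\zeta\neq0$, with $c$ independent of $A$. On the other hand, $u_{x,\zeta,\nu}+\e_n^{-3}\chi_{Q(x,r/2)}$ has energy $2$ on $Q(x,r)$ for large $n$. For large $A$, the problems without penalty therefore give the wrong density.
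\end{Remark}

\section{A counterexample on \texorpdfstring{$\GSBV$}{GSBV}}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. The function $u_0$ is an infinite staircase, and its own jumps are the only large jumps that are cheap. Any three consecutive steps are pairwise adjacent. This will force a function with bounded energy that climbs one step to climb all the following ones.

\smallskip
\noindent{\bf The construction.} Write $x=(x_1,x')$, and set $\lambda:=3\cdot2^{d-2}$ and $\e_n:=4^{-n}$. The sets
\[
A_k:=\{2^{-k-2}<x_1<2^{-k},\ |x'|<x_1,\ (-1)^kx_2>0\},\qquad k\ge0,
\]
are convex and pairwise disjoint, and their perimeters have a finite sum. Since $\lambda<2^d$, the function $u_0:=\sum_k\lambda^k\chi_{A_k}$ belongs to $\GSBV(\Omega)\cap L^1(\Omega)$. Let
\begin{gather*}
\mathcal C:=\{0<x_1<1,\ |x'|<\tfrac23x_1\},\qquad Z_n:=\{2^{-n-4}<x_1<2^{-n},\ |x'|<x_1\},\\
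Y_n:=\{x\in Z_n:|x'|>\tfrac34x_1\}.
\end{gather*}
We define $W_n(x,h,z):=\e_n^{-d}\chi_{B_{\e_n}}(h)\big(\gamma_{\e_n}(z)+\e_n^{-1}\phi_n(x,h,z)\big)$, where
\[
\phi_n(x,h,z):=\begin{cases}|z|&\text{if }x\in Y_n,\\ \min\{|z|,|z-\Delta_hu_0(x)|\}&\text{otherwise.}\end{cases}
\]
By Remark \ref{rem:old}, the functionals $F_n$ have the required form. Since $|\{\Delta_hu_0\neq0\}|\le|h|\sum_k\Hd(\partial A_k)$, there is a constant $C_0$ such that
\begin{equation}\label{cheap}
F_n(u_0,U)\le C_0\qquad\text{whenever }U\cap Y_n=\emptyset.
\end{equation}

\begin{Lemma}\label{lem:rigid}
Let $U\in\A$ contain $\mathcal C\cup Z_n$ for all $n$ in an infinite set $\mathcal N$. If $u_n\to u_0$ in $\Lloc$, then $F_n(u_n,U)\to+\infty$ as $n\to+\infty$ in $\mathcal N$.
\end{Lemma}
\begin{proof}
Let $D_k$ and $D_k'$ be the balls of radius $r_02^{-k}$ centred at
\[
2^{-k}\big(\tfrac12e_1+(-1)^k\tfrac14e_2\big)\qquad\text{and}\qquad2^{-k}\big(\tfrac12e_1+(-1)^k\tfrac7{16}e_2\big).
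\]
For a small $r_0>0$ both balls lie in $A_k$, and the following hold. It is enough to check this for the centres, and $r_0$ is independent of $k$ and $n$ by self-similarity.
\begin{itemize}
\item[(1)] For $l\in\{k+1,k+2\}$, every segment from $D_k$ to $D_l$ lies in $\mathcal C$, has length less than $2^{-k}$, and is contained in $A_k\cup A_l$ except for one point.
\item[(2)] Every segment from $D_n$ to $D'_n$, from $D'_n$ to $D'_{n+2}$, or from $D'_{n+2}$ to $D_{n+2}$ lies in $Z_n$ and has length less than $2^{-n}$. It is contained in $A_n$, $Y_n$, or $A_{n+2}$, respectively.
\end{itemize}
Suppose by contradiction that $F_n(u_n,U)\le E<+\infty$ for infinitely many $n\in\mathcal N$, and consider such an $n$. Let $D,D'$ be a pair of balls as in (1) with $k\le n+1$, or as in (2), in which case we put $k=n$. For $(x,y)\in D\times D'$ let $N:=2^{2n-k}$, $h:=(y-x)/N\in B_{\e_n}$, and
\[
S(x,y):=\sum_{j=0}^{N-1}\phi_n\big(x+jh,h,\Delta_hu_n(x+jh)\big).
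\]
In case (1), for a.e.\ $(x,y)$ exactly one of the increments $\Delta_hu_0(x+jh)$ is non-zero. Therefore
\begin{equation}\label{alternative}
\dist\big(u_n(y)-u_n(x),\{0,\lambda^l-\lambda^k\}\big)\le S(x,y).
\end{equation}
In case (2) we have instead
\begin{equation}\label{flat}
|u_n(y)-u_n(x)|\le S(x,y).
\end{equation}
The change of variables $(x,y)\mapsto(x+jh,h)$ gives
\[
\int_D\int_{D'}S(x,y)\dx y\dx x\le(N\e_n)^{d+1}F_n(u_n,U)\le2^{-k(d+1)}E.
\]
So the mean of $\lambda^{-k}S$ on $D\times D'$ is at most $CE(2^{d-1}/\lambda)^k=CE(2/3)^k$.

For $k_0<n$ and points $y_k\in D_k$, $y'_k\in D'_k$, consider the quantity
\begin{align*}
&\sum_{k=k_0}^{k_0+1}|u_n(y_k)-\lambda^k|+\sum_{k=k_0}^{n+1}\lambda^{-k}\big(S(y_k,y_{k+1})+S(y_k,y_{k+2})\big)\\
&\qquad+\lambda^{-n}\big(S(y_n,y'_n)+S(y'_n,y'_{n+2})+S(y'_{n+2},y_{n+2})\big).
\end{align*}
Its mean over all choices of the points is at most $CE(2/3)^{k_0}+o(1)$ as $n\to+\infty$. Taking first $k_0$ and then $n$ large, we find points for which it is at most $1/10$ and \eqref{alternative} holds.

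Let $\delta_k:=u_n(y_{k+1})-u_n(y_k)$. We claim that
\begin{equation}\label{climb}
|\delta_k-(\lambda-1)\lambda^k|\le\lambda^k/10\qquad\text{for }k_0\le k\le n+1.
\end{equation}
For $k=k_0$ this follows from the first sum. Suppose that \eqref{climb} holds for some $k\le n$ and fails for $k+1$. By \eqref{alternative}, $|\delta_{k+1}|\le\lambda^{k+1}/10$. So $\lambda^{-k}(\delta_k+\delta_{k+1})$ is within $(1+\lambda)/10$ of $\lambda-1$. By \eqref{alternative} with $l=k+2$, it is also within $1/10$ of $\{0,\lambda^2-1\}$. This is impossible, since the distance of $\lambda-1$ from this set is $\lambda-1>(2+\lambda)/10$. The claim follows.

By \eqref{climb}, $u_n(y_{n+2})-u_n(y_n)=\delta_n+\delta_{n+1}>\lambda^n$. By \eqref{flat}, applied along the path through $y_n'$ and $y'_{n+2}$, the same difference is at most $\lambda^n/10$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
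Lemma \ref{lem:rigid} with $U=\Omega$ gives $F'(u_0,\Omega)=+\infty$. For $r\in(0,1)$, the function $u_0$ is bounded on $\Omega\setminus\overline{B_r}$, and this set does not meet $Y_n$ for large $n$. By Theorem \ref{thm:main} and \eqref{cheap}, $I(u_0,\Omega\setminus\overline{B_r})\le C_0$. Since $d\ge2$, the origin is $\Hd$-negligible, and letting $r\to0^+$ gives $I(u_0,\Omega)\le C_0$. This proves (a).

Given a subsequence, extract from it indices $n_j$ with $n_{j+1}\ge n_j+6$. On $[2^{-n_j-4},2^{-n_j}]$ set $g(t):=t$ if $j$ is even and $g(t):=\frac23t$ if $j$ is odd. Extend $g$ affinely across the gaps between these intervals, and linearly up to $t=1$. Then $\frac23t\le g(t)\le t$ and $\frac12\le g'\le2$. Hence
\[
U:=\{0<x_1<1,\ |x'|<g(x_1)\}
\]
is a Lipschitz set containing $\mathcal C$. It contains $Z_{n_j}$ for even $j$, and it does not meet $Y_{n_j}$ for odd $j$. By \eqref{cheap} and Lemma \ref{lem:rigid}, the given subsequence has $F'(u_0,U)\le C_0$ and $F''(u_0,U)=+\infty$. This proves (b).
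\end{proof}

\end{document}
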